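\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\grG}{\mathcal{G}}
\newcommand{\grH}{\mathcal{H}}
\newcommand{\grK}{\mathcal{K}}
\newcommand{\grF}{\mathcal{F}}
\newcommand{\grs}{\boldsymbol{s}}
\newcommand{\grt}{\boldsymbol{t}}
\newcommand{\tto}{\rightrightarrows}
\DeclareMathOperator{\Hor}{Hor}
\DeclareMathOperator{\hor}{hor}
\DeclareMathOperator{\supp}{supp}

\title{Complete multiplicative Ehresmann connections via Baire's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short, self-contained proofs of the two completeness theorems of Lau and M\u{a}rcu\c{t} on multiplicative Ehresmann connections. On a locally trivial family of source-proper Lie groupoids, we obtain a complete connection from one cut-off and Baire's theorem. This replaces the inductive gluing used until now, and shows in addition that a generic multiplicative connection on such a family is complete. We compare a connection with those it induces on the kernel and on the base by means of one inclusion between the intervals of existence of horizontal lifts.
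\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Complete connections detect local triviality: by a theorem of del Hoyo \cite{dH16}, a surjective submersion carries one exactly when it is a fibre bundle. Frejlich \cite{Fr18} extended this to Lie algebroids. For a morphism of Lie groupoids, one asks that the connection also respect the multiplication. Such \emph{multiplicative Ehresmann connections} (MECs) were studied in \cite{LSX09,FM23} for morphisms covering the identity, and by Lau and M\u{a}rcu\c{t} \cite{LM26} for arbitrary surjective submersions.

This note gives simpler proofs of the main results of \cite{LM26}, its two theorems on completeness. No result of the papers just cited is used. After the definitions, Section \ref{sec:mec} proves one lemma on horizontal lifts. From it, Section \ref{sec:kernel} deduces the first theorem, which is \cite[Theorem 1.2]{LM26}.

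\begin{theorem}\label{thm:A}
Let $\Hor\tto\Hor_0$ be a MEC on a Lie groupoid surjective submersion $\pi\colon\grG\to\grH$ with kernel $\grK$. Then $\Hor^{\grK}:=\Hor\cap\, T\grK$ is a MEC on $\grK$ with base $\Hor_0$, and
\[
\Hor\text{ complete}\ \Longrightarrow\ \Hor^{\grK}\text{ complete}\ \Longrightarrow\ \Hor_0\text{ complete}.
\]
The first implication is an equivalence if $\pi$ is a fibration. The second is an equivalence if $\grK$ is source-connected.
\end{theorem}

The underlying ideas here go back to \cite[Propositions 2.17 and 2.18]{FM23}: one translates lifts by the kernel, and one generates the kernel from a neighbourhood of its units. The simplification is that each converse becomes a direct connectedness argument. We neither continue a lift past a blow-up time nor pass through multiplicative vector fields.

Section \ref{sec:families} treats the second and harder theorem. The equivalence below is \cite[Theorems 1.3 and 6.7]{LM26}. The last assertion appears to be new, even for ordinary fibre bundles.

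\begin{theorem}\label{thm:B}
Let $\pi\colon\grG\to N$ be a family of Lie groupoids with source-proper fibres, as is the case when $\grG$ is source-proper. Then $\pi$ admits a complete MEC if and only if it is locally trivial. In that case, the complete MECs contain a dense $G_\delta$ subset of the space of all MECs.
\end{theorem}

The difficulty is that convex combinations of complete connections can be incomplete \cite[Example 1]{dH16}. Del Hoyo's remedy is to make the connection a product along infinitely many tubes in each trivialisation, so that the tubes trap horizontal paths. Tubes from different trivialisations must then be kept disjoint, which is arranged by a double induction. The proofs in \cite{Fr18,LM26} follow this plan, and \cite{LM26} also needs the invariant partitions of unity of \cite{CM18} to interpolate between the tubes.

We keep del Hoyo's idea of barriers, in the thickened form he uses for metrics \cite[Section 3]{dH16}, but we only ever build \emph{one}. We require horizontal paths to be slow in crossing some distant shell. This is an open condition on the connection. It is dense because one cut-off, placed far away, achieves it. Baire's theorem then supplies all the barriers together. The induction, the disjointness condition and the results of \cite{CM18} are no longer needed. The density step is in the spirit of Morrow's theorem that complete Riemannian metrics are dense \cite{Mo70}.

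\section{Preliminaries}

\subsection{Conventions}
Manifolds, including spaces of arrows, are Hausdorff and second countable. Paths are smooth and $I=[0,1]$. We write $\grs,\grt$ for the source and target of a Lie groupoid $\grG\tto M$, and view $M\subset\grG$ as the units. The groupoid is \emph{source-proper} if $\grs$ is a proper map, and \emph{source-connected} if $\grs$ has connected fibres. The product in the tangent groupoid $T\grG\tto TM$ is written with a dot.

\subsection{Groupoid maps}
A morphism $\pi\colon(\grG\tto M)\to(\grH\tto N)$, with base map $\pi_0$, is a \emph{Lie groupoid surjective submersion} if it is a surjective submersion on arrows. Such a morphism is:
\begin{itemize}
\item a \emph{fibration}, if $(\pi,\grs)\colon\grG\to\grH\times_N M$ is a surjective submersion;
\item a \emph{family of Lie groupoids}, if $\grH=N$ consists of units only.
\end{itemize}
The \emph{kernel} $\grK:=\pi^{-1}(N)\tto M$ is a family of Lie groupoids over $N$, with $T\grK=(T\pi)^{-1}(TN)$.

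A family is \emph{locally trivial} if $N$ is covered by open sets $U$ admitting Lie groupoid isomorphisms $\pi^{-1}(U)\cong U\times\grF$ over $U$. The fibre $\grF$ is then constant, up to isomorphism, on each component of $N$. We allow it to differ between components, as Theorem \ref{thm:B} requires when $N$ is disconnected.

\section{Multiplicative connections}\label{sec:mec}

Let $\pi\colon\grG\to\grH$ be a Lie groupoid surjective submersion. A connection is given by its horizontal lift, a smooth family of linear right inverses $\hor_g\colon T_{\pi(g)}\grH\to T_g\grG$ of $T_g\pi$. We use the first of the equivalent formulations in \cite[Definition 3.1]{LM26}.

\begin{definition}
The connection is a \emph{MEC} if $\hor\colon T\grH\times_{\grH}\grG\to T\grG$ is a groupoid morphism. That is, for composable pairs $(v,g)$ and $(w,h)$, the product on the right below is defined and
\begin{equation}\label{eq:mult}
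\hor_{gh}(v\cdot w)=\hor_g(v)\cdot\hor_h(w).
\end{equation}
\end{definition}

The map that $\hor$ induces on objects is a horizontal lift $\hor_0$ for $\pi_0$. The images of $\hor$ and $\hor_0$ form a subgroupoid $\Hor\tto\Hor_0$ of $T\grG\tto TM$.

\subsection{Lifespans of lifts}
Let $\gamma\colon I\to\grH$ be a path and let $g\in\pi^{-1}(\gamma(t))$. There is a unique maximal horizontal lift of $\gamma$ with value $g$ at time $t$. We call its domain the \emph{lifespan} $J_\gamma(t,g)$. It is an interval containing $t$, open in $I$.

The connection is \emph{complete} if all lifespans equal $I$. By reparametrisation, it suffices to check this for $t=0$. We use two standard facts on differential equations: the condition $J_\gamma(0,g)=I$ is open in $g\in\pi^{-1}(\gamma(0))$, and a maximal lift that stays in a compact set is defined on $I$.

Products and inverses of paths are taken pointwise. Versions of the next lemma appear in \cite{LSX09,FM23,LM26}.

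\begin{lemma}\label{lem:life}
Fix a MEC and composable paths $\gamma,\eta$ in $\grH$. Let $a,b$ be maximal horizontal lifts of $\gamma,\eta$, whose values $g,h$ at some time $t$ are composable. Then $a^{-1}$ is horizontal, and $ab$ is defined and horizontal wherever both $a$ and $b$ are defined. Consequently,
\begin{equation}\label{eq:life}
J_{\gamma^{-1}}(t,g^{-1})=J_\gamma(t,g),\qquad
J_{\gamma\eta}(t,gh)\supset J_\gamma(t,g)\cap J_\eta(t,h).
\end{equation}
\end{lemma}

\begin{proof}
The paths $\grs\circ a$ and $\grt\circ b$ are $\Hor_0$-horizontal lifts of $\grs\circ\gamma=\grt\circ\eta$. They agree at time $t$, hence on their common domain, so $ab$ is defined there. The velocities of $ab$ and $a^{-1}$ are $\dot a\cdot\dot b$ and $\dot a^{-1}$, which lie in the subgroupoid $\Hor$.
\end{proof}

\section{Completeness on the kernel and on the base}\label{sec:kernel}

Fix a MEC on $\pi\colon\grG\to\grH$. The three propositions of this section make up Theorem \ref{thm:A}.

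\begin{proposition}\label{prp:forward}
$\Hor^{\grK}$ is a MEC on $\grK\to N$ with base $\Hor_0$. If $\Hor$ is complete, so is $\Hor^{\grK}$. If $\Hor^{\grK}$ is complete, so is $\Hor_0$.
\end{proposition}

\begin{proof}
Since $T\grK=(T\pi)^{-1}(TN)$, the morphism $\hor$ restricts to a morphism $TN\times_N\grK\to T\grK$, with the same map on objects and with image $\Hor\cap\,T\grK$. This is the required MEC. Its lifts are the $\Hor$-lifts of paths in $N$, which gives the first implication. For the second, if $a$ lifts a path in $N$ and starts at the unit $x$, then $\grs\circ a$ is a $\Hor_0$-lift of the same path starting at $x$.
\end{proof}

\begin{proposition}
If $\pi$ is a fibration and $\Hor^{\grK}$ is complete, then $\Hor$ is complete.
\end{proposition}

\begin{proof}
Take a path $\gamma$ in $\grH$ and $g_0\in\pi^{-1}(\gamma(0))$. By Proposition \ref{prp:forward}, $\grs\circ\gamma$ has a horizontal lift $x\colon I\to M$ starting at $\grs(g_0)$. As $\pi$ is a fibration, each set
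\[
P_t:=\{g\in\grG \mid \pi(g)=\gamma(t),\ \grs(g)=x(t)\}
\]
is non-empty. If $g,g'\in P_t$, then $g'g^{-1}$ lies in $\grK$, so its lifespan along $\gamma\gamma^{-1}$ is $I$. By \eqref{eq:life}, $J_\gamma(t,g')\supset J_\gamma(t,g)$. By symmetry, all points of $P_t$ have the same lifespan, which we call $J(t)$.

The lift through a point of $P_t$ has source $x$, by uniqueness of $\Hor_0$-lifts. So it passes through $P_{t'}$ at each time $t'\in J(t)$, and hence $J(t')=J(t)$. Thus $t\mapsto J(t)$ is locally constant on $I$, and therefore constant. Since $t\in J(t)$ for all $t$, we get $J_\gamma(0,g_0)=J(0)=I$.
\end{proof}

\begin{proposition}
If $\grK$ is source-connected and $\Hor_0$ is complete, then $\Hor^{\grK}$ is complete.
\end{proposition}

\begin{proof}
Take a path $\gamma$ in $N$. In the source-connected groupoid $\pi^{-1}(\gamma(0))$, consider the open subset $W:=\{k\mid J_\gamma(0,k)=I\}$. It contains the units, because $\Hor_0\subset\Hor$ is complete. It is a subgroupoid by \eqref{eq:life}, because $\gamma\gamma=\gamma=\gamma^{-1}$. The cosets $Wk$ therefore partition each source-fibre into open sets. By connectedness, $W=\pi^{-1}(\gamma(0))$.
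\end{proof}

\section{Families of Lie groupoids}\label{sec:families}

Let $\pi\colon\grG\to N$ be a family of Lie groupoids. One direction of Theorem \ref{thm:B} is the usual argument by parallel transport.

\begin{proposition}
If $\pi$ admits a complete MEC, then it is locally trivial.
\end{proposition}

\begin{proof}
Let $U$ be a coordinate ball centred at $y\in N$. Parallel transport along the rays from $y$ defines a smooth map $U\times\pi^{-1}(y)\to\pi^{-1}(U)$ over $U$. Transport in the opposite direction gives a smooth inverse. Both maps preserve products, by Lemma \ref{lem:life}.
\end{proof}

\subsection{The space of connections}
The smooth sections of $\operatorname{Hom}(\pi^*TN,T\grG)$ form a Fr\'echet space, under uniform convergence of all derivatives on compact sets. Let $\mathscr{C}$ be the subset of MECs. For a family, \eqref{eq:mult} says that
\begin{equation}\label{eq:graph}
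\big(\hor_g(v),\hor_h(v),\hor_{gh}(v)\big)\ \text{ is tangent to the graph of the multiplication,}
\end{equation}
for all composable $g,h$ and all $v\in T_{\pi(g)}N$. These conditions are closed and linear in $\hor$, and the condition $T\pi\circ\hor=\mathrm{id}$ is closed and affine. So $\mathscr{C}$ is a closed affine subspace, possibly empty. In particular, it is completely metrisable.

Call a function $\chi$ on the arrows of a groupoid \emph{invariant} if $\chi(g)=\chi(h)=\chi(gh)$ for all composable $g,h$.

\begin{lemma}\label{lem:glue}
Let $\hor^i$ be MECs defined over open sets $U_i\subset N$. Let $\{\chi_i\}$ be a partition of unity on $\grG$ by invariant functions, with $\supp\chi_i\subset\pi^{-1}(U_i)$. Then $\sum_i\chi_i\hor^i$ is a MEC. In particular, $\mathscr{C}\neq\emptyset$ if $\pi$ is locally trivial.
\end{lemma}

\begin{proof}
Each coefficient takes the same value at $g$, $h$ and $gh$, so the sum satisfies \eqref{eq:graph}. For the last claim, use the product connections of the trivialisations and a partition of unity pulled back from $N$.
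\end{proof}

\subsection{Generic completeness}
It remains to prove the following.

\begin{theorem}\label{thm:generic}
If $\pi$ is locally trivial with source-proper fibres, then the complete MECs contain a non-empty, dense $G_\delta$ subset of $\mathscr{C}$.
\end{theorem}

Source-properness enters only through the next lemma. It is essentially \cite[Proposition 6.10]{LM26}, and we prove it directly by the standard averaging.

\begin{lemma}\label{lem:height}
A source-proper Lie groupoid $\grF\tto F$ has a smooth, proper, invariant function $f\colon\grF\to[0,\infty)$.
\end{lemma}

\begin{proof}
A metric on the vector bundle $\ker T\grs|_F$ extends by right translations to Riemannian metrics on the compact source-fibres. Let $\mu_x$ be the Riemannian measure on $\grs^{-1}(x)$, normalised to total mass $1$. Choose a smooth proper function $\varphi\colon F\to[0,\infty)$, and set
\[
\bar\varphi(x):=\int_{\grs^{-1}(x)}\varphi\circ\grt\ d\mu_x .
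\]
This function is smooth, as $\grs$ is a proper submersion. It is constant on orbits, as right translations preserve $\grt$ and the measures. If $\bar\varphi(x)\le c$, then the orbit of $x$ meets $\{\varphi\le c\}$, so $x$ lies in the compact set $\grt(\grs^{-1}\{\varphi\le c\})$. Hence $\bar\varphi$ is proper, and we take $f:=\bar\varphi\circ\grs$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:generic}]
Fix a Riemannian metric on $N$. Choose countably many compact sets $B\subset N$ whose interiors cover $N$, each contained in an open set $U_B$ with a trivialisation $\pi^{-1}(U_B)\cong U_B\times\grF$. On $\pi^{-1}(U_B)$, let $\hor^B$ be the product connection, and let $f_B$ be the pullback of the function on $\grF$ from Lemma \ref{lem:height}. Then $f_B$ is invariant, it is proper on $\pi^{-1}(B)$, and $df_B\circ\hor^B=0$.

For each $B$ and each integer $n\ge1$, let $\mathscr{O}(B,n)$ be the set of $\hor\in\mathscr{C}$ such that, for some $c\ge n$,
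\begin{equation}\label{eq:slow}
|df_B(\hor_g(v))|<\tfrac1n
\quad\text{whenever}\quad \pi(g)\in B,\quad c\le f_B(g)\le c+1,\quad |v|\le 1 .
\end{equation}

\emph{Step 1: $\mathscr{O}(B,n)$ is open.} For fixed $c$, condition \eqref{eq:slow} is a strict inequality on a compact set of pairs $(g,v)$.

\emph{Step 2: $\mathscr{O}(B,n)$ is dense.} Choose a smooth $\rho\colon N\to[0,1]$, equal to $1$ on $B$ and supported in $U_B$. Choose a smooth $\theta\colon\mathbb{R}\to[0,1]$, equal to $0$ on $(-\infty,-1]$ and to $1$ on $[0,\infty)$. Given $\hor\in\mathscr{C}$ and $c\ge n$, put
\[
\hor^c:=(1-\chi_c)\hor+\chi_c\hor^B,\qquad \chi_c:=(\rho\circ\pi)\,\theta(f_B-c),
\]
with $\chi_c$ extended by zero. This is a MEC by Lemma \ref{lem:glue}. It equals $\hor^B$ at the points $g$ in \eqref{eq:slow}, so it lies in $\mathscr{O}(B,n)$. For any compact $C\subset\grG$, the function $f_B$ is bounded on $C\cap\pi^{-1}(\supp\rho)$, so $\chi_c$ vanishes on $C$ for large $c$. Hence $\hor^c\to\hor$ as $c\to\infty$.

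\emph{Step 3: a connection lying in every $\mathscr{O}(B,n)$ is complete.} After subdividing, it suffices to lift a path $\gamma$ contained in one $B$. Let $\ell$ be its length and let $a$ be a maximal lift starting at time $0$. Take $n>\max\{\ell,f_B(a(0))\}$, and take $c\ge n$ as in \eqref{eq:slow}. If $f_B\circ a$ reached $c+1$, it would go from $c$ to $c+1$ on some interval $[t_0,t_1]$ while staying in $[c,c+1]$. This would give
\[
1=\int_{t_0}^{t_1}df_B\big(\hor_{a(t)}(\dot\gamma(t))\big)\,dt\le\frac{\ell}{n}<1 .
\]
So $a$ stays in the compact set $\pi^{-1}(B)\cap\{f_B\le c+1\}$, and is defined on $I$.

The space $\mathscr{C}$ is non-empty and completely metrisable. By Baire's theorem, the countably many dense open sets $\mathscr{O}(B,n)$ have a dense, hence non-empty, intersection.
\end{proof}

This completes the proof of Theorem \ref{thm:B}.

\begin{remark}
In the setting of Theorem \ref{thm:generic}, every MEC $\hor$ is the average of two complete ones. Indeed, $\hor'\mapsto2\hor-\hor'$ is a homeomorphism of $\mathscr{C}$, and two dense $G_\delta$ subsets of $\mathscr{C}$ intersect. The failure of convexity in \cite[Example 1]{dH16} therefore occurs whenever an incomplete MEC exists.
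\end{remark}

Our argument depends on Lemma \ref{lem:height}, so it does not decide whether source-properness can be dropped from Theorem \ref{thm:B}, as asked in \cite[Question 6.12]{LM26}.

\end{document}
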